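\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\setlist[enumerate]{label=(\alph*)}

\begin{document}
\title[The excess of linear Lee codes of packing radius $2$]{Linear Lee codes of packing radius $2$ have excess at least $n-1$ in every dimension $n\geq 3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A linear Lee code of packing radius $2$ in $\Z^n$ has index at least $2n^2+2n+1$, and it is called almost perfect if its index is larger by exactly one. Zhou and Zhou excluded almost perfect codes in all but twelve dimensions and conjectured that only $n=1,2$ occur. We prove that for every $n\geq 3$ the index is at least $2n^2+3n$. This bound is attained for $n=3$. It confirms the conjecture, and it shows that a code missing the sphere-packing bound by any $\eta\geq1$ can only exist for $n\leq \eta+1$.
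\end{abstract}
\maketitle

\section{Introduction}
The \emph{Lee distance} between $x,y\in\Z^n$ is $\sum_i|x_i-y_i|$. We write $S(n,r)$ for the \emph{Lee sphere} of radius $r$, that is, the set of points at distance at most $r$ from the origin. A \emph{linear Lee code} is a subgroup $\cC$ of finite index in $\Z^n$. Its \emph{packing radius} is the largest $r$ for which the sets $c+S(n,r)$, $c\in\cC$, are pairwise disjoint.

Suppose that the packing radius is at least $2$. As $|S(n,2)|=2n^2+2n+1$, the integer
\[
\eta=|\Z^n/\cC|-(2n^2+2n+1)
\]
is nonnegative. We call it the \emph{excess} of $\cC$. The code is \emph{perfect} if $\eta=0$, and it is an \emph{almost perfect linear Lee} (APLL) code if $\eta=1$.

Golomb and Welch \cite{GW} conjectured that $S(n,r)$ does not tile $\Z^n$ when $n\geq3$ and $r\geq2$; see \cite{HK} for a survey. Leung and Zhou \cite{LZ} proved the lattice case for $r=2$, which says that $\eta\neq0$ for $n\geq3$. Recent preprints of Chen, Huang and Luo treat lattice tilings of every radius \cite{CHL} and arbitrary sets of centres \cite{CHL2}.

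Less is known about packings that are close to tilings. APLL codes of packing radius $2$ exist for $n=1,2$: take $6\Z$ and the lattice generated by $(1,4)$ and $(3,-2)$. Xu and Zhou \cite{XZ} proved that there are none for $n\equiv0,3,4\pmod 6$. Zhou and Zhou then obtained the following result, and conjectured that only $n=1,2$ are possible.

\begin{theorem}[\cite{ZZ}]\label{th:ZZ}
If $\Z^n$ contains an APLL code of packing radius $2$, then
$n\in\{1,2,11,29,47,56,67,79,104,121,134,191\}$.
\end{theorem}

The proofs in \cite{XZ,ZZ} are specific to $\eta=1$. Our main result applies to every excess and has no exceptional dimensions.

\begin{theorem}\label{th:main}
Let $n\geq3$. Every linear Lee code $\cC$ of packing radius at least $2$ in $\Z^n$ satisfies
\[
|\Z^n/\cC|\geq 2n^2+3n.
\]
Equivalently, its excess is at least $n-1$.
\end{theorem}

Equality holds for the kernel of the map $\Z^3\to\Z/27\Z$, $x\mapsto x_1+5x_2+8x_3$. Indeed, this map sends the $25$ points of $S(3,2)$ onto the residues other than $\pm12$.

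\begin{corollary}
APLL codes of packing radius $2$ exist in $\Z^n$ if and only if $n\leq2$. For $n\geq3$, codes of excess $2$ exist if and only if $n=3$. In general, codes of excess $\eta\geq1$ can only exist for $n\leq\eta+1$.
\end{corollary}

In the terminology of Bajnok and Ruzsa \cite{BR}, Theorem \ref{th:main} says that an abelian group with a $4$-independent subset of size $n\geq3$ has at least $2n^2+3n$ elements. The proof needs no computer search. It uses the results of \cite{LZ} and \cite{XZ} quoted above only for $n=3$.

In Section \ref{sec:pre} we translate the problem to a finite abelian group, and in Section \ref{sec:outline} we describe the method and its sources. Section \ref{sec:YZM} contains the basic identities. Sections \ref{sec:2}--\ref{sec:1} deal with the three residues of $n$ modulo $3$. Nine small dimensions are left to Section \ref{sec:small}, where the proof is completed. Section \ref{sec:conc} states what remains open.

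\section{Preliminaries}\label{sec:pre}
Let $\cC$ have packing radius at least $2$. Put $G=\Z^n/\cC$, written additively, and set $\nu=|G|$ and $k=2n+1$. Let $T$ be the image of $S(n,1)$ in $G$, and let $T^*=T\setminus\{0\}$. The projection to $G$ is injective on $S(n,2)$ and maps it onto $T+T$. Hence $|T|=k$, $T=-T$, and the set
\[
E=G\setminus(T+T)
\]
has exactly $\eta$ elements. For an integer $a$ we write $G[a]=\{g\in G: ag=0\}$, so that $|G[a]|\,|aG|=\nu$.

A nonzero vector of $S(n,2)$ is a sum of two vectors of $S(n,1)$ in only one way, up to order. This gives the following facts, which we use throughout.

\begin{lemma}\label{le:sidon}
\begin{enumerate}
\item If $a,b,c,d\in T$ and $a+b=c+d\neq0$, then $\{a,b\}=\{c,d\}$ as multisets. The map $t\mapsto2t$ is injective on $T$, and $2u\notin T$ for $u\in T^*$.
\item An element $\gamma\neq0$ has at most two representations $\gamma=a-b$ with $a,b\in T$. If $(a,b)$ is one, the only other possibility is $(-b,-a)$. In particular, $2u$ has exactly one representation for $u\in T^*$.
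\end{enumerate}
\end{lemma}

\emph{From now on we assume that $n\geq3$ and $\eta\leq n-2$, and we seek a contradiction.} Put $\delta=n-\eta$. Then $2\leq\delta\leq n$ and
\begin{equation}\label{eq:nu}
\nu=k(n+1)-\delta<2n^2+3n,\qquad 2\nu-k^2=2\eta+1<k,\qquad 2\nu<(k+\tfrac12)^2.
\end{equation}

For a subgroup $H$ of $G$, let $\tau(H)$ be the largest number of elements of $T$ in a coset of $H$.

\begin{lemma}\label{le:coset}
Let $H$ have order $h$ and index $j$. Put $\tau=\tau(H)$ and $t_c=|T\cap c|$ for $c\in G/H$.
\begin{enumerate}
\item $\sum_ct_c^2\leq k+2h-2$ and $\tau(\tau-1)\leq2h-2$.
\item $\tau^2\leq2h-1$.
\item $\sum_c(t_c-k/j)^2<(1+1/j)k$ and $\tau<k/j+\sqrt k$.
\item If $2G\subseteq H$, then $\bigl|\,j\,|T\cap H|-k\bigr|\leq\sqrt{(j-1)k}$.
\end{enumerate}
\end{lemma}
\begin{proof}
The sum $\sum_ct_c(t_c-1)$ counts the pairs in $T^2$ with difference in $H\setminus\{0\}$. So it is at most $2h-2$, which gives (a).

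Let $t=t_c$. If $c\neq-c$, then $2t(t-1)\leq2h-2$, so $t^2\leq h-1+t\leq2h-1$. If $c=-c$, then $T\cap c$ is symmetric. Its pairwise sums take at least $\frac12\bigl(t(t-1)+(t-1)\bigr)$ nonzero values, all in $H$. This proves (b).

Put $x_c=t_c-k/j$. By (a), $\sum_c x_c^2\leq k-2+(2\nu-k^2)/j$. Since $\sum_c x_c=0$, each $x_c^2$ is at most $(1-1/j)\sum_c x_c^2$. Now (c) follows from \eqref{eq:nu}.

In (d), the $2n$ elements $2u$, $u\in T^*$, lie in $H$ and have one representation each. Hence $\sum_c t_c^2\leq2h-1$ and $\sum_c x_c^2<k/j$, and we conclude in the same way.
\end{proof}

\section{Outline of the method}\label{sec:outline}
For $g\in G$ define
\begin{gather*}
U_g=\{u\in T:g-2u\in T\},\qquad Y(g)=|U_g|,\\
Z(g)=|\{u\in T:3u=g\}|,\qquad M(g)=|\{t\in T:g-t\in E\}|,
\end{gather*}
and put $D=Y+Z$. Note that $Z\leq Y$. The \emph{type} of $g$ is $(Y(g),Z(g),M(g))$.

The mean of $D$ is close to $2$, and the mean of $M$ is less than $1$. Moreover, $D-M$ is constant modulo $3$ outside $T$. We deduce that a positive proportion of the elements of $G$ satisfy $D+M\leq2$. In group ring notation $Y$ is the coefficient function of $T\,T^{(2)}$, and the idea of comparing its moments with a congruence modulo $3$ comes from \cite{LZ,XZ,ZZ}.

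In place of the computations modulo $5$ in \cite{LZ,ZZ}, we use an identity in $G$. It expresses a multiple of $g$ as a sum of $D(g)+M(g)$ elements of $T$. For lattice tilings, this identity and the partition behind it appear in Chen, Huang and Luo \cite[Section 3.2]{CHL}, who combine them with estimates for the kernels of multiplication maps. Lemma \ref{le:fibre} is the version for packings.

When $D+M\leq2$, the identity becomes a linear equation in at most three elements of $T$. We bound the number of its solutions by counting pairs of solutions with a common entry, in the manner of K\H{o}v\'ari, S\'os and Tur\'an \cite{KST}. If the coefficients are invertible on $G$, there are only $O(n^{3/2})$ solutions, which is too few. Most of the work concerns groups on which the coefficients have large kernels.

\section{Restrictions on $Y$, $Z$ and $M$}\label{sec:YZM}
Let $\Omega=G\setminus T$, so $|\Omega|=2n^2+\eta$. Note that $U_g\subseteq T^*$ for $g\in\Omega$. A \emph{triple} of $g$ is a multiset of three elements of $T$ with sum $g$.

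\begin{lemma}\label{le:fibre}
Let $g\in\Omega$. Distinct triples of $g$ have no element in common. Their number $\ell$ satisfies $3\ell=k+D(g)-M(g)$ and
\begin{equation}\label{eq:fibre}
\ell g=\sum_{u\in U_g}u+\sum_{u\in T,\ 3u=g}u-\sum_{t\in T,\ g-t\in E}t.
\end{equation}
\end{lemma}
\begin{proof}
For $t\in T$ we have $g-t\neq0$. By Lemma \ref{le:sidon}, $t$ lies in exactly one triple if $g-t\notin E$, and in none otherwise. Its multiplicity in that triple is $1$, plus $1$ if $t\in U_g$, plus a further $1$ if $3t=g$. Counting all entries of all triples gives the formula for $3\ell$. Adding them up gives \eqref{eq:fibre}, because $\sum_{t\in T}t=0$.
\end{proof}

\begin{lemma}\label{le:moments}
We have $Y(0)=1$, and $Y(g)=2$ for $g\in T^*$. With all sums taken over $\Omega$,
\begin{gather*}
\sum Y=4n^2,\qquad\sum Z=2n,\qquad\sum M=k\eta,\\
\sum Y(Y-1)\leq4n(2n-1),\qquad\sum M(M-1)\leq2\eta(\eta-1).
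\end{gather*}
\end{lemma}
\begin{proof}
For $g\in T$, Lemma \ref{le:sidon} gives $U_g=\{0,g\}$ and $M(g)=0$. It also shows that $3u\notin T$ for $u\in T^*$. The sums of $Y$, $Z$ and $M$ over $G$ are $k^2$, $k$ and $k\eta$, so the equalities follow.

Two distinct elements $u,u'\in T^*$ lie in at most two sets $U_g$, since $2u+v=2u'+v'$ means $v'-v=2u-2u'\neq0$. Likewise, for distinct $e,e'\in E$ there are at most two $g$ with $g-e,\,g-e'\in T$. This proves the inequalities.
\end{proof}

\section{Case with $n\equiv2\pmod3$}\label{sec:2}
\begin{proposition}\label{pr:2}
There is no code with $\eta\leq n-2$ and $n\equiv2\pmod3$, $n\geq5$.
\end{proposition}
\begin{proof}
On $\Omega$ we have $D+2M\equiv1\pmod3$. So $D+2M\geq4$, except at the elements of type $(1,0,0)$. Let $A$ be their number. Summing over $\Omega$ gives $4n^2+2n+2k\eta\geq4(2n^2+\eta)-3A$, that is,
\begin{equation}\label{eq:A2}
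3A\geq(2k-4)\delta.
\end{equation}

Put $m=(k+1)/3$, $K=G[m]$, $\tau=\tau(K)$ and $s=|T\cap mG|$. An element $g$ of type $(1,0,0)$ equals $2u+v$ with $u\in T^*$ and $v\in T$, and $mg=u$ by \eqref{eq:fibre}. Thus $u\in mG$ and $(2m-1)u+mv=0$, whence
\[
A\leq(s-1)\tau.
\]
If $K=0$, then $u$ determines $v$. If $G[2m-1]=0$, then $v$ is nonzero and determines $u$. In either case $A\leq2n$, contrary to \eqref{eq:A2}. So both kernels are nontrivial.

By Lemma \ref{le:coset}(b), $(s\tau+1)^2\leq(s^2+1)(\tau^2+1)\leq4\nu$. Therefore
\begin{equation}\label{eq:stau}
A+\tau+1\leq s\tau+1<\sqrt2\,(k+\tfrac12).
\end{equation}
As $k\geq11$, this contradicts \eqref{eq:A2} when $\delta\geq3$.

Hence $\delta=2$ and $\nu=k(n+1)-2$. Since $3m=2(n+1)$, the only prime that can divide both $m$ and $\nu$ is $2$. So $\nu$ is even and $n$ is odd. Since $3(2m-1)=4n+1$ and $8\nu=(4n+1)(4n+5)-13$, we also have $13\mid4n+1$. It follows that $n\equiv29\pmod{78}$ and $k\geq59$.

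Now $A\geq(4k-8)/3>1.28k$, so $\tau\geq2$ and $s>1.28k/\tau$. By \eqref{eq:stau}, $\tau<0.081k+2.38<0.122k$. The index of $K$ is $|mG|>s^2/2$, so Lemma \ref{le:coset}(c) gives
\[
\tau<\frac{2k}{s^2}+\sqrt k<\frac{2\tau^2}{1.28^2k}+\sqrt k<0.15\tau+\sqrt k.
\]
Thus $\tau<1.18\sqrt k$. The index of $mG$ is $|K|>\tau^2/2$, so in the same way $s<2k/\tau^2+\sqrt k$. Consequently $A<2k/\tau+(\sqrt k-1)\tau$. This bound is convex in $\tau$, and so
\[
A<\max\{k+2\sqrt k,\ 1.18k+0.52\sqrt k\}<1.28k,
\]
a contradiction.
\end{proof}

\section{Case with $n\equiv0\pmod3$}\label{sec:0}
Here $D+2M\equiv2\pmod3$ on $\Omega$. So $D+2M\geq5$, except at the elements of types $(2,0,0)$, $(1,1,0)$ and $(0,0,1)$. Denote their numbers by $A_1,A_2,A_3$, and put $A=A_1+A_2+A_3$. Lemma \ref{le:moments} gives $4n^2+2n+2k\eta\geq5(2n^2+\eta)-3A$, that is,
\begin{equation}\label{eq:A0}
A\geq\tfrac13\bigl(2n^2+n+(4n-3)\delta\bigr)\geq L:=\tfrac23n^2+3n-2.
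\end{equation}

Let $m=(k+2)/3$. The integers $k$, $m$ and $2m-1$ are odd and pairwise coprime. Put
\[
K=G[m],\quad K'=G[2m-1],\quad J'=(2m-1)G,
\]
and let $\kappa,\kappa',j'$ be the orders of these groups. Then $\kappa$ and $\kappa'$ are odd, and $\kappa'j'=\nu$.

To an element $g$ of type $(2,0,0)$ we attach the two quadruples $(u,v,u',v')$ with $U_g=\{u,u'\}$ and $g=2u+v=2u'+v'$. To an element $g=3u$ of type $(1,1,0)$ we attach $(u,u,u,u)$. In both cases \eqref{eq:fibre} reads
\begin{equation}\label{eq:rel0}
mg=u+u'.
\end{equation}
A quadruple is determined by $(u,v)$, and also by $(u',v')$. There are $P=2A_1+A_2$ quadruples, and $A=P/2+A_2/2+A_3$.

\begin{lemma}\label{le:0}
Let $\theta=1$ if $\kappa=1$, and $\theta=2$ otherwise. Then
\begin{enumerate}
\item $A_3\leq\tau(K)\min\{\eta,\nu/\kappa\}$;
\item $A_2\leq|T^*\cap G[k]|\leq2n$;
\item $A_1+A_2\leq2\nu/\kappa+2n-2$;
\item $P/2\leq\kappa'+2j'+2n-2$;
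\item $\displaystyle \frac P2\leq n\Bigl(\frac\theta2+\sqrt{\frac{\theta^2}4+4n+4+\frac{2(\kappa'-1)(\tau(K')-1)}n}\,\Bigr)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) If $g=t+e$ has type $(0,0,1)$, with $t\in T$ and $e\in E$, then $(m-1)g=-t$. So $e=mg\in E\cap mG$. For given $e$, the element $t=g-e$ lies in a fixed coset of $K$.

(b) If $g=3u$ has type $(1,1,0)$, then $3mu=2u$, so $ku=0$.

(c) By \eqref{eq:rel0}, $u+u'\in mG$. This leaves at most $(\nu/\kappa-1)+n$ unordered pairs $\{u,u'\}$. Each of them comes from at most two elements $g$.

(d) For a quadruple put
\[
y=2u+2u'-g=2u-v'=2u'-v=(2m-1)g.
\]
Then $y\in J'$, $u,u'\in U_y$ and $(2m-1)(u+u')=my$. The quadruple is determined by $(y,u,u')$. For fixed $y$, the cosets $u+K'$ and $u'+K'$ determine each other. By the Cauchy--Schwarz inequality, $P$ is at most the number of $(y,u,w)$ with
\[
y\in J',\qquad u,w\in U_y,\qquad u-w\in K'.
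\]

Let $t_c=|T\cap c|$ for $c\in G/J'$. This quotient has odd order, so doubling permutes it. The number of $(y,u,w)$ with $u=w$ is therefore $\sum_c t_ct_{-2c}\leq\sum_c t_c^2\leq k+2j'-2$.

There are at most $2\kappa'-2$ pairs $(u,w)$ with $u-w\in K'\setminus\{0\}$, and each has at most two values of $y$. If it has two, their sum is $2u+2w$ by Lemma \ref{le:sidon}(b), and so $u+w\in J'$. The number of pairs with $u+w\in J'$ is $\sum_c t_c^2\leq k+2j'-2$. Altogether $P\leq2\kappa'-2+2(k+2j'-2)$.

(e) There are at least $P^2/(2n)-P$ ordered pairs of distinct quadruples $(u,v_i,u_i',v_i')$, $i=1,2$, with the same first entry. For such a pair, $\gamma=v_1-v_2$ is one of the $2n(n+1)$ nonzero elements of $T+T$, and
\[
u_1'-u_2'=m\gamma,\qquad v_1'-v_2'=(1-2m)\gamma.
\]
If $\gamma\notin K\cup K'$, these equations allow at most four pairs for the given $\gamma$.

If $\gamma\in K'$, there are at most four choices for $(v_1,v_2,u_1',u_2')$. The equation $(2m-1)u=u_1'-mv_1$ then leaves at most $\tau(K')$ choices for $u$.

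If $\gamma\in K$, then $u_1'=u_2'$, so the first quadruple determines the second. There are at most $P$ such pairs in total, and none if $\kappa=1$. Hence
\[
\frac{P^2}{2n}-\theta P\leq8n(n+1)+4(\kappa'-1)(\tau(K')-1),
\]
which gives (e).
\end{proof}

\begin{proposition}\label{pr:0}
There is no code with $\eta\leq n-2$ and $n\equiv0\pmod3$, $n\geq15$.
\end{proposition}
\begin{proof}
We contradict \eqref{eq:A0} in each of four cases. In the last three we have $\tau(K)\leq3$, and so $A_3\leq3(n-2)$.

\emph{Case 1: $\kappa\geq9$.} We use Lemma \ref{le:0}(a),(c) and $\tau(K)\leq\sqrt{2\kappa-1}$. For $\kappa\geq2n$ they give $A<4n+1+(2n+3)\sqrt n$. For $9\leq\kappa\leq2n$ they give $A\leq2\nu/\kappa+2n-2+\eta\sqrt{2\kappa-1}$. This is a convex function of $\sqrt{2\kappa-1}$, so it is largest at an endpoint. Thus
\[
A<\max\{\tfrac49n^2+6.8n-10,\ 4n+1+(2n+3)\sqrt n\}<L.
\]

\emph{Case 2: $\kappa\leq7$ and $\kappa'\leq7$.} Now $\tau(K')\leq3$, and Lemma \ref{le:0}(b),(e) gives
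\[
A\leq n\sqrt{4n+5+24/n}+5n-6<L.
\]

\emph{Case 3: $\kappa\leq7$, $\kappa'\geq9$ and $j'\geq5$.} By convexity,
\[
\kappa'+2j'\leq\max\{9+2\nu/9,\ \nu/5+10\}=9+2\nu/9.
\]
Since $G[k]\cap K'=0$, we have $|G[k]|\leq\nu/9$. Hence $A_2<\sqrt{2\nu/9}<\frac23n+\frac12$. Lemma \ref{le:0}(d) gives $A<\frac49n^2+6n+\frac54<L$.

\emph{Case 4: $\kappa\leq7$ and $j'\leq4$.} Both $K$ and $G[k]$ embed in $G/K'$, which has order $j'$. As $\gcd(k,6)=1$, we get $G[k]=0$ and $A_2=0$. Also $\kappa=1$ unless $j'=3$, in which case $\kappa\leq3$.

If $j'=4$, Lemma \ref{le:0}(d) gives $A<\frac12n^2+\frac{15}4n+4<L$.

If $j'=3$, then $3\mid\nu$. By \eqref{eq:nu}, $\delta\equiv1\pmod3$, so $\delta\geq4$. Lemma \ref{le:0}(a),(d) gives $A\leq\frac23n^2+5n-5$, while \eqref{eq:A0} gives $A\geq\frac23n^2+\frac{17}3n-4$.

Finally let $j'\leq2$. The element $y=2u-v'\in J'$ attached to a quadruple is nonzero, because $2u\notin T$. So $P=0$ if $j'=1$. If $j'=2$, then $y$ is the element of order $2$ in $J'$. It lies outside $K'$, while $2G\subseteq K'$. Hence $|U_y|\leq|T\setminus K'|<\sqrt\nu$ by Lemma \ref{le:coset}(b). Since $(2m-1)(u+u')=my\neq0$, the entries $u$ and $u'$ lie in different cosets of $K'$. Thus $P\leq|U_y|^2/2<\nu/2$, and $A<\nu/4+\eta<L$.
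\end{proof}

\section{Case with $n\equiv1\pmod3$}\label{sec:1}
Here $D\equiv M\pmod3$ on $\Omega$. The function $M(M-1)+2D-6$ is therefore nonnegative on $\Omega$, except that it equals $-6$ on type $(0,0,0)$ and $-4$ on type $(1,0,1)$. Let $B_0$ and $B_1$ be the numbers of elements of these two types. Lemma \ref{le:moments} gives
\begin{equation}\label{eq:Theta}
3B_0+2B_1\geq\Theta:=2n^2-2n+4\eta-\eta^2.
\end{equation}
As $\Theta$ is concave in $\eta$, we have
\begin{equation}\label{eq:Theta2}
\Theta\geq\begin{cases}n^2+8n-21,&\text{if $\delta\geq3$ and $n\geq7$},\\ n^2+12n-45,&\text{if $\delta\geq5$ and $n\geq9$}.\end{cases}
\end{equation}

Put $m=k/3$, $K=G[m]$, $\kappa=|K|$ and $j=\nu/\kappa$. Let $\omega$ be the number of elements of order at most $2$ in $G/K\cong mG$. Put also
\[
K''=G[2m+1],\qquad W=(\kappa-1)(|K''|-1).
\]
Then $W<\nu$, because $K\cap K''=0$.

By \eqref{eq:fibre}, every element of type $(0,0,0)$ lies in $K$, so $B_0\leq\kappa-1$. To an element $g$ of type $(1,0,1)$ we attach the quadruple $(u,v,t,e)\in T^3\times E$ with $g=2u+v=t+e$. Then
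\begin{equation}\label{eq:rel1}
mg=u-t\neq0,
\end{equation}
where $u\neq t$ because $g-u\in T+T$.

\begin{lemma}\label{le:1}
Let $0\leq x\leq2B_1$. Then
\begin{enumerate}
\item $B_1\leq k\eta$ and $B_1\leq2(j-\omega)\tau(K)$;
\item $x(x-2k)\leq16k\bigl(\eta(\eta-1)+W/3\bigr)$;
\item $x\bigl(x-2k\tau(K)\bigr)\leq8k\eta(\eta-1)$, provided that $G[2m-1]=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The first bound follows from $\sum M=k\eta$. For the second, note that $u-t\in mG$ and $2(u-t)\neq0$. This leaves at most $2(j-\omega)$ pairs $(u,t)$. Each pair fixes the coset $v+K$ by \eqref{eq:rel1}.

For (b) and (c), let $N$ be the number of ordered pairs of distinct quadruples $(u_i,v_i,t,e_i)$, $i=1,2$, with the same $t$. Then $N\geq B_1^2/k-B_1$. For such a pair, $\gamma=e_1-e_2$ is nonzero and
\[
u_1-u_2=m\gamma,\qquad v_1-v_2=(1-2m)\gamma,\qquad t-v_i=2u_i-e_i\neq0.
\]

Fix $(e_1,e_2)$ with $\gamma\notin K$. There are at most two choices for $(u_1,u_2)$, and then at most two for $(t,v_1)$. So there are at most four pairs. If two of them share $(u_1,u_2)$ and have third entries $t\neq t^*$, then $t^*=-v_1=-v_2$ by Lemma \ref{le:sidon}(b). This forces $(2m-1)\gamma=0$. Hence there are at most two pairs when $G[2m-1]=0$.

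If $\gamma\in K$, then $u_1=u_2$ and $v_1-v_2=\gamma$. Each quadruple is the first member of at most $\tau(K)-1$ such pairs. So if $G[2m-1]=0$, then
\[
N\leq2\eta(\eta-1)+(\tau(K)-1)B_1,
\]
and (c) follows.

For (b), fix $(e_1,e_2)$ with $\gamma\in K$, and fix one of the at most two choices for $(v_1,v_2)$. Let $a$ be the number of pairs with these entries. These pairs are distinguished by $u=u_1=u_2$. Every integer $a$ satisfies $a\leq2+a(a-1)/6$, so
\[
N\leq4\eta(\eta-1)+\tfrac16\sum a(a-1).
\]
The sum counts the tuples $(e_1,e_2,v_1,v_2,u,u^*)$ in which $u\neq u^*$ both give a pair. Let $t$ and $t^*$ be the corresponding third entries. Eliminating $t$ from \eqref{eq:rel1} gives $(2m+1)u=e_1-(m+1)v_1$, and the same holds for $u^*$. Thus $u-u^*\in K''$, and there are at most $2(|K''|-1)$ choices for $(u,u^*)$. Since $t-t^*=2(u-u^*)\neq0$, there are then at most two choices for $t$. Now $(u,t)$ fixes the coset of $K$ containing $v_1$ and $v_2$, which leaves at most $2(\kappa-1)$ choices for $(v_1,v_2)$. These data determine $e_1$ and $e_2$. Hence $\sum a(a-1)\leq8W$, and (b) follows.
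\end{proof}

\begin{proposition}\label{pr:1a}
If $\eta\leq n-2$ and $n\equiv1\pmod3$, $n\geq4$, then $m$ is composite and $\delta\geq5$.
\end{proposition}
\begin{proof}
By \eqref{eq:nu}, a prime dividing $m$ and $\nu$ is odd and divides $\delta$. Since $3(2m-1)=4n-1$ and $8\nu=(4n+2)(4n+4)-8\delta$, a prime dividing $2m-1$ and $\nu$ divides $8\delta-15$.

Suppose that $\delta=2$. Then $K=G[2m-1]=0$. So $B_0=0$, and Lemma \ref{le:1}(c) applies with $x=\Theta=n^2+6n-12$. But for $n\geq4$,
\[
x(x-2k)-8k(n-2)(n-3)=n^2(n-4)^2+42n^2-164n+120>0.
\]

Suppose next that $\delta\geq3$ and $K=0$, so that $B_0=W=0$. If $n=4$, then $\eta\leq1$ and $\Theta\geq24>2k$, contrary to Lemma \ref{le:1}(b). If $n\geq7$, we may take $x=n^2+8n-21$ in Lemma \ref{le:1}(b). But
\[
x(x-2k)-16k(n-3)(n-4)=n^2(n-10)^2+96n^2-540n+291>0.
\]
Hence $K\neq0$. In particular $\delta\neq4$.

Suppose that $m$ is prime. Then $m\mid\delta$ and $\delta\leq n<2m$, so $\delta=m$ and $\eta=(n-1)/3$. Moreover $\nu=m(9m+1)/2$, so $\kappa=m$. By Lemma \ref{le:1}(a),
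\[
\Theta-3B_0-2B_1\geq\Theta-3(m-1)-2k\eta=\tfrac19(n-1)(5n-11)>0,
\]
contrary to \eqref{eq:Theta}. So $m$ is composite and $n\geq13$.

Finally suppose that $\delta=3$. Both $K$ and $G[2m-1]$ are $3$-groups. As $K\neq0$, we have $3\mid m$. Thus $G[2m-1]=0$ and $\nu\equiv-3\pmod9$, whence $\kappa=3$ and $\tau(K)\leq2$. Lemma \ref{le:1}(c) with $x=n^2+8n-27$ gives
\[
(n^2+8n-27)(n^2-31)\leq8k(n-3)(n-4).
\]
This is false for $n\geq13$, since $n^2+8n-27>8k$ and $n^2-31>(n-3)(n-4)$.
\end{proof}

When $K$ has small index, the bound $B_0\leq\kappa-1$ is too weak. We then use the fact that type $(3,0,0)$ cannot occur in $K$.

\begin{lemma}\label{le:index}
If $\delta\geq5$ and $n\geq49$, then $j\geq7$.
\end{lemma}
\begin{proof}
Let $\mathbf 1_K$ be the indicator function of $K$, and define on $\Omega$
\[
\Psi=M^2+3M+2Y^2+10Z-18+9(2-Y)\mathbf 1_K.
\]
Elements of type $(1,0,1)$ lie outside $K$ by \eqref{eq:rel1}, and there $\Psi=-12$. We claim that $\Psi\geq0$ at every other $g\in\Omega$.

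Let $g\notin K$. Then $g$ is not of type $(0,0,0)$. As $D\equiv M\pmod 3$, we have $M\geq3$, or $D\geq3$, or $D=M=2$. The claim follows, because $2Y^2+10Z$ is at least $18$ when $D\geq3$ and at least $8$ when $D=2$.

Let $g\in K$. Then $\Psi=M^2+3M+Y(2Y-9)+10Z$, and $Y(2Y-9)\geq-10$. So we may assume that $Z=0$ and $M\leq1$. If $M=1$, then $Y\geq4$ and $\Psi\geq0$. If $M=0$, then $3\mid Y$, and $\Psi\geq0$ unless $Y=3$. In that case write $U_g=\{u,u',u''\}$. By \eqref{eq:fibre},
\[
g=(m+1)g=u+u'+u''.
\]
So $\{u,u',u''\}$ and $\{u,u,g-2u\}$ are distinct triples of $g$ with a common element, contrary to Lemma \ref{le:fibre}. This proves the claim.

By Lemma \ref{le:moments},
\[
\Lambda:=\sum_{g\in K\setminus T}(2-Y(g))=2\kappa-1-\sum_{g\in K}Y(g),
\]
and
\[
-12B_1\leq\sum_\Omega\Psi\leq2\eta^2+(8n-16)\eta-12n^2+12n+9\Lambda.
\]
With $\eta\leq n-5$ this gives
\begin{equation}\label{eq:Lambda}
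12B_1+9\Lambda\geq2n^2+64n-130>\tfrac12k^2+31k-162.
\end{equation}

For $c\in G/K$ put $t_c=|T\cap c|$ and $x_c=t_c-k/j$. Then
\[
\sum_{g\in K}Y(g)=\sum_ct_ct_{2c}=\frac{k^2}j+\frac kj\sum_cx_{2c}+\sum_cx_cx_{2c}.
\]
The subgroup $H=2G+K$ has index $\omega$, and $\sum_cx_{2c}=\omega|T\cap H|-k$. By Lemma \ref{le:coset}(d), this is at most $\sqrt{(\omega-1)k}$ in absolute value. Since $\sum_c x_{2c}^2\leq\omega\sum_c x_c^2$, Lemma \ref{le:coset}(c) gives $|\sum_c x_cx_{2c}|\leq\sqrt\omega\,(1+1/j)k$. Using \eqref{eq:nu}, we obtain
\[
\Lambda<\frac kj+\frac{\sqrt{\omega-1}}j\,k^{3/2}+\sqrt\omega\Bigl(1+\frac1j\Bigr)k.
\]

Assume that $j\leq6$. If $\omega=j$, then $j\in\{1,2,4\}$ and $B_1=0$ by Lemma \ref{le:1}(a). In this case
\[
12B_1+9\Lambda<27k+4.5k^{3/2}.
\]
Otherwise $(j,\omega)$ is $(3,1)$, $(4,2)$, $(5,1)$ or $(6,2)$. Then $\Lambda<2.02k+k^{3/2}/4$ and
\[
B_1\leq2(j-\omega)(k/j+\sqrt k)\leq1.6k+8\sqrt k.
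\]
Hence $12B_1+9\Lambda<37.4k+96\sqrt k+2.25k^{3/2}$. Both bounds contradict \eqref{eq:Lambda} for $k\geq99$.
\end{proof}

\begin{proposition}\label{pr:1b}
There is no code with $\eta\leq n-2$ and $n\equiv1\pmod3$, $n\geq49$.
\end{proposition}
\begin{proof}
We know that $\delta\geq5$ and $j\geq7$. Thus $\nu\leq2n^2+3n-4$ and $\Theta\geq n^2+12n-45$.

Suppose that $7\leq j\leq n$. By Lemmas \ref{le:1}(a) and \ref{le:coset}(c),
\[
3B_0+2B_1<3\nu/j+4k+4j\sqrt k.
\]
The right-hand side is convex in $j$, and $\sqrt k<0.204n$. It is therefore less than
\[
\max\{\tfrac67n^2+15.1n+4,\ 0.82n^2+14n+13\}<n^2+12n-45,
\]
contrary to \eqref{eq:Theta}.

Suppose that $j>n$. Then $\kappa\leq2n+1$, so $B_0\leq2n$. We may take $x=n^2+6n-45$ in Lemma \ref{le:1}(b), which gives
\[
(n^2+6n-45)(n^2+2n-47)\leq16k\bigl((n-5)(n-6)+\tfrac13(2n^2+3n-4)\bigr).
\]
This is equivalent to $3n^4-136n^3+640n^2-3388n+4969\leq0$, which is false for $n\geq49$.
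\end{proof}

\section{On the small values of $n$}\label{sec:small}
\begin{proof}[Proof of Theorem \ref{th:main}]
Assume that $\eta\leq n-2$. By Propositions \ref{pr:2}, \ref{pr:0}, \ref{pr:1a} and \ref{pr:1b}, it remains to consider $n=3,6,9,12$, and the values $n\equiv1\pmod3$ below $49$ for which $(2n+1)/3$ is composite. The latter are $n=13,22,31,37,40$.

For $n=3$, the value $\eta=0$ is excluded by \cite{LZ} and the value $\eta=1$ by \cite{XZ}.

For $n=6,9,12$ we use the notation of Section \ref{sec:0}. The order $\nu$ lies in $[85,89]$, $[181,188]$ and $[313,323]$ respectively. For $n=6,9$ it is coprime to $k$, so $A_2=0$. The table lists the possible kernels, the upper bound for $A$ from Lemmas \ref{le:0}(a),(b),(e) and \ref{le:coset}(b), and the lower bound from \eqref{eq:A0}.
\[
\begin{array}{c|c|c|c|c|c}
n&\nu&\kappa&\kappa'&A<&A\geq\\\hline
6&85&5&1&39&68\\
6&87&1&3&38&54\\
6&\text{other}&1&1&39&40\\
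9&182&7&13&77&145\\
9&\text{other}&1&1&69&79\\
12&315,\,318,\,321&\leq9&1&144&160\\
12&323&1&17&124&130\\
12&\text{other}&1&1&115&130
\end{array}
\]
Every row is contradictory.

For $n=13,22,31,37,40$ we use the notation of Section \ref{sec:1}. Here $\delta\geq5$ by Proposition \ref{pr:1a}. The order $\kappa$ is at most the largest divisor of $\nu$ composed of primes dividing $m$, which gives the bound $\kappa_0$ below. For $n=13,22,31$, the only admissible $\nu$ not coprime to $2m+1$ is $1023=3\cdot11\cdot31$, where $W=60$. For $n=37,40$ we use $W<\nu$.

By \eqref{eq:Theta} and \eqref{eq:Theta2}, we may take $x=n^2+12n-45-3\kappa_0$ in Lemma \ref{le:1}(b). Let $R$ be the right-hand side of that inequality, evaluated at $\eta=n-5$ and the stated bound for $W$.
\[
\begin{array}{c|c|c|c|c|c|c}
n&\nu&\kappa_0&W\leq&x&x(x-2k)&R\\\hline
13&[365,373]&9&0&253&50347&24192\\
22&[1013,1030]&27&60&622&330904&210240\\
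31&[1985,2011]&49&0&1141&1158115&655200\\
37&[2813,2845]&25&2845&1693&2612299&2328400\\
40&[3281,3316]&27&3316&1954&3501568&2974752
\end{array}
\]
In every row $x(x-2k)>R$, a contradiction. This completes the proof.
\end{proof}

\section{Concluding remarks}\label{sec:conc}
Theorem \ref{th:main} determines the least excess for $n=3$, but we do not claim that it is sharp for larger $n$. The constructions known to us have excess of order $n^2$. For example, the codes of Camarero and Mart\'inez \cite{CM} have index about $4n^2$.

Our argument needs many elements with $D+M\leq2$. The mean of $M$ is about $\eta/n$, so the counting no longer forces such elements when $\eta$ is a large multiple of $n$. We have not been able to answer the following question.

\begin{question}
Let $\eta(n)$ be the least excess of a linear Lee code of packing radius $2$ in $\Z^n$. Does $\eta(n)/n$ tend to infinity?
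\end{question}

The identity \eqref{eq:fibre} takes place in the quotient group, so the proof does not apply to nonlinear codes.

\end{document}
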